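\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}

\title[Projective normality in degree nine]{Projective normality of smooth surfaces of degree nine: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Besana and Di Rocco, of the smooth linearly normal surfaces of degree $9$ that are neither scrolls nor projectively normal. In $\PP^N$ with $N\ge5$ it uses no classification of surfaces by degree or sectional genus. One entry of the original list needs a correction: an elliptic conic bundle of sectional genus $4$ fails to be projectively normal exactly when its three singular fibres add up to an adjoint divisor.
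\end{abstract}

\maketitle

\section{Introduction}

A smooth variety in $\PP^N$ is \emph{$k$-normal} if the hypersurfaces of degree $k$ cut out a complete linear system on it, and \emph{projectively normal} if this holds for all $k\ge1$. After the work of Alzati, Bertolini and Besana in degree at most $8$, Besana and Di Rocco \cite{BD} listed the linearly normal surfaces of degree $9$, scrolls apart, that are not projectively normal.

For $N\ge5$ their proof goes through the classification tables of Ionescu and Livorni. The entries are treated with Fujita's theory of the $\Delta$-genus, the Green--Lazarsfeld theorem, the classifications of surfaces with hyperelliptic or trigonal sections and of line congruences, and intersection theory on quadric cones. A last case was settled by Alzati and Besana \cite{AB} with the multisecant formulas of Le Barz. We know of no other proof. The one given here needs none of these tools.

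\begin{theo}\label{main}
Let $S\subset\PP^N$ be a smooth complex surface of degree $9$ and sectional genus $g$, embedded by a complete linear system $|L|$, and suppose that it is not a scroll over a curve. Then $S$ is not projectively normal if and only if $(S,L)$ appears in the table below (the notation is that of \S\ref{notation}).
\begin{center}\upshape\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|l|l|}\hline
 & $N$ & $g$ & $S$ & $L$\\ \hline\hline
1 & 5 & 4 & $Bl_3X$, $X$ a $\PP^1$-bundle with & $L\equiv2C_0+3f-\sum E_i$, and\\
 & & & $e=0$ over an elliptic curve & $K+L\sim F_1+F_2+F_3$\\ \hline
2 & 5 & 5 & conic bundle $Bl_{15}\mathbb F_e$, $0\le e\le5$ & $2C_0+(6+e)f-\sum E_i$\\ \hline
3 & 4 & 6 & $Bl_{10}\PP^2$ & $13\ell-4\sum E_i$\\ \hline
4 & 4 & 7 & $Bl_{15}\PP^2$ & $9\ell-3\sum_1^6E_i-2\sum_7^9E_i-\sum_{10}^{15}E_i$\\ \hline
5 & 4 & 6 & inner projection of an Enriques & see \cite{AR}\\
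 & & & surface of degree $10$ in $\PP^5$ & \\ \hline
6 & 4 & 7 & minimal elliptic surface & see \cite{AR}\\ \hline
7 & 4 & 8 & minimal surface of general type & see \cite{AR}\\ \hline
\end{tabular}
\end{center}
In row 1, the $F_i$ are the three singular fibres of the ruling.
\end{theo}

This differs from \cite[Theorem 1.1]{BD} in two places (we refer throughout to the arXiv version). In row 3 the coefficient $13$ is misprinted there as $3$. In row 1 only the numerical class of $L$ is prescribed there, and in that form the ``if'' part is false: Proposition \ref{examples} constructs projectively normal surfaces with these numerical data. In \cite[4.4 and 4.8]{BD} the elliptic conic bundles obtained from $e=0$ and from $e=-1$ receive opposite answers, but they are the same surfaces, as the proof of Proposition \ref{conic} shows. So we prove everything in the original theorem except this one false implication, and we replace it by a necessary and sufficient condition.

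There are two main steps. The first is a vanishing lemma for Cohen--Macaulay surfaces of degree $3$. By linkage, it reduces all cases with $N\ge5$ and $g\ge5$ to divisors on a cubic scroll, and it also handles the one delicate case in $\PP^4$. The second is a Koszul complex, which computes the failure of $2$-normality for the elliptic conic bundles. In $\PP^4$ we use, as \cite{BD} does, the list of Aure and Ranestad \cite{AR}, in terms of which rows 3--7 are stated.

\section{Background material}

\subsection{Notation}\label{notation}
Throughout, $S\subset\PP^N$ is a smooth connected complex surface embedded by a complete system $|L|$ with $L^2=9$. We write $K$ for its canonical class, $q=h^1(\cO_S)$ and $\chi=\chi(\cO_S)$. A general hyperplane section is denoted by $C\subset\PP^{N-1}$, its genus by $g$, and the restriction of $L$ to it by $L_C$. Linear and numerical equivalence are $\sim$ and $\equiv$.

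On a $\PP^1$-bundle, $f$ is a fibre and $C_0$ is a section of minimal self-intersection $-e$. On $\PP^2$, $\ell$ is a line. The same letters denote the pull-backs to a blow-up $Bl_n$ at $n$ points, whose exceptional classes are $E_1,\dots,E_n$. A \emph{scroll} is a $\PP^1$-bundle whose fibres are embedded as lines.

We have $K\cdot L=2g-11$, so Riemann--Roch and Serre duality give
\begin{equation}\label{RR}
\chi(kL)=\chi+\tfrac12k(9k+11-2g),\qquad h^2(kL)=0\ \text{ if }9k>2g-11.
\end{equation}

\subsection{Projective normality and regularity}
The surface $S$ is $k$-normal if and only if $H^1(\cI_S(k))=0$. Let $N\ge4$ and $k\ge2$. If
\begin{equation}\label{reg}
H^1(\cI_S(k))=H^1((k-1)L)=H^2((k-2)L)=0,
\end{equation}
then $\cI_S$ is $(k+1)$-regular, and so $S$ is $j$-normal for all $j\ge k$ \cite[Lecture 14]{Mu}. The next lemma is Castelnuovo's classical argument.

\begin{lemma}\label{section}
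Let $N\ge5$ and let $C$ be linearly normal. If $N\ge6$, or if $C$ is $2$-normal, then $S$ is projectively normal.
\end{lemma}

\begin{proof}
A general hyperplane section $\Gamma$ of $C$ consists of nine points in linearly general position in $\PP^{N-2}$. Hence $H^1(\cI_\Gamma(k))=0$ when $k(N-2)\ge8$ \cite[Chapter III]{ACGH}. This covers all $k\ge3$, and also $k=2$ if $N\ge6$. For these $k$ the map $H^1(\cI_C(k-1))\to H^1(\cI_C(k))$ is onto, so $H^1(\cI_C(k))=0$ for all $k\ge1$. Therefore $H^1(\cI_S(k-1))\to H^1(\cI_S(k))$ is onto for all $k\ge1$, and we conclude by induction.
\end{proof}

\subsection{Ruled surfaces}
Suppose that $S\to B$ is a morphism onto a curve of genus $q$ with general fibre $f\cong\PP^1$, and put $a=L\cdot f$. Then $S$ arises from a $\PP^1$-bundle by $n$ blow-ups, and
\[
L\equiv aC_0+bf-\sum m_iE_i,\qquad K\equiv-2C_0+(2q-2-e)f+\sum E_i .
\]
Here $0<m_i<a$, because $E_i$ and $f-E_i$ are classes of nonzero effective divisors. Computing $L^2+aK\cdot L$ eliminates $b$ and $e$, and leaves
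\begin{equation}\label{ruled}
9=a(11-2g)+a^2(2q-2)+\sum_{i=1}^n m_i(a-m_i).
\end{equation}
If $a=2$, the last sum equals $n$, and there are $n$ singular fibres, each a pair of lines.

Over an elliptic curve $B$ one always has $e\ge-1$. The only $\PP^1$-bundle with $e=-1$ is the symmetric square $B^{(2)}$, and it is the projectivization of a stable bundle \cite{At}, \cite[V.2]{Ha}.

\subsection{Linkage}
Let $Z\supset S$ be a complete intersection surface with $9<\deg Z<18$ and $\omega_Z=\cO_Z(t)$, and let $T$ be the residual scheme. By \cite{PS}, $T$ is locally Cohen--Macaulay of pure dimension $2$ and degree $\deg Z-9$. Moreover $\cI_S/\cI_Z\cong\omega_T(-t)$, and a general hyperplane section of $T$ has arithmetic genus
\begin{equation}\label{genus}
g_T=g-\tfrac12(t+1)(9-\deg T).
\end{equation}
Since $H^1$ and $H^2$ of every twist of $\cI_Z$ vanish, Serre duality on $T$ gives
\begin{equation}\label{link}
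H^1(\cI_S(k))\cong H^1(\cO_T(t-k))^*.
\end{equation}
As $\deg T<9$, the surface $S$ is not a component of $T$. So $T$ agrees with $Z$ at its generic points, and it is Gorenstein there.

The scheme $T$ may be nonreduced. To deal with this we use the filtration that B\u anic\u a and Forster \cite{BF} introduced for multiple curves; see also \cite{No}.

\begin{lemma}\label{cubic}
Let $T\subset\PP^N$ be a locally Cohen--Macaulay, generically Gorenstein scheme of pure dimension $2$ and degree $3$, with $g_T\ge-1$. Then $H^1(\cO_T(j))=0$ for all $j\in\mathbb Z$.
\end{lemma}

\begin{proof}
If $T$ is integral, it is a cubic in a $\PP^3$ or a surface of minimal degree in a $\PP^4$, and both are arithmetically Cohen--Macaulay \cite{EH}. Suppose that $T$ is not integral. We claim that $T$ contains a quadric surface $Q\subset\PP^3$, possibly reducible or a double plane.

The claim is clear if $T_{\rm red}$ has a component of degree $2$, or contains two planes with a common line. Otherwise a general hyperplane section of $T$ is a disjoint union of possibly multiple lines. Its Euler characteristic is $1-g_T<3$, so one of them, say $\Lambda$ of multiplicity $m$, has $\chi(\cO_\Lambda)<m$. Let $\Pi$ be the corresponding plane. The local ring of $T$ at the generic point of $\Pi$ is Gorenstein of length $m\le3$, so its maximal ideal $\mathfrak m$ is principal. Let $T_i\subset T$ be the closure of the subscheme defined by $\mathfrak m^i$. For $1\le i<m$ the sheaf $\cL_i=\cI_{T_i}/\cI_{T_{i+1}}$ is torsion free of rank one on $\Pi$. If $c_i$ is its degree, then
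\[
\textstyle\sum_i c_i=\chi(\cO_\Lambda)-m<0 .
\]
When $m=3$, the multiplication $\cL_1\otimes\cL_1\to\cL_2$ is nonzero, so $c_2\ge2c_1$. It follows that $m\ge2$ and $c_1<0$. But $\cL_1$ is a quotient of $\cI_\Pi/\cI_\Pi^2=\cO_\Pi(-1)^{N-2}$, so $\cL_1\cong\cO_\Pi(-1)$. Hence $N-3$ independent linear forms vanish on $T_2$, and we can take $Q=T_2$.

The kernel of $\cO_T\to\cO_Q$ is Cohen--Macaulay of dimension $2$, since both sheaves are, and it has degree $1$. It is therefore a line bundle on a plane. No twist of such a line bundle, or of $\cO_Q$, has nonzero $H^1$. The lemma follows.
\end{proof}

\begin{cor}\label{ci}
The surface $S$ is projectively normal in each of these cases:
\begin{itemize}
\item[a)] $N=4$, $g\ge8$, and $S$ lies on a complete intersection of type $(3,4)$;
\item[b)] $N=5$, $g\ge5$, and $S$ lies on a complete intersection of type $(2,2,3)$.
\end{itemize}
\end{cor}

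\begin{proof}
We have $\deg T=3$, with $t=2$ in a) and $t=1$ in b). So \eqref{genus} gives $g_T\ge-1$. Apply Lemma \ref{cubic} and \eqref{link}.
\end{proof}

\section{Surfaces in $\PP^4$}

\begin{theo}[\cite{AR}; for the rational surfaces see also \cite{Al1,Al2}]\label{AR}
A smooth nondegenerate surface of degree $9$ in $\PP^4$ is one of the following:
\begin{itemize}
\item[a)] a surface of row 3, 4, 5, 6 or 7 of the table, where $(g,\chi)$ equals $(6,1)$, $(7,1)$, $(6,1)$, $(7,2)$ or $(8,3)$ respectively;
\item[b)] a blown-up K3 surface with $(g,\chi)=(8,2)$;
\item[c)] a surface with $g=9$, linked $(3,4)$ to a surface of degree $3$;
\item[d)] a complete intersection of two cubics, or a surface linked $(2,5)$ to a plane.
\end{itemize}
\end{theo}

\begin{prop}\label{P4}
Let $N=4$. Then $S$ fails to be projectively normal exactly in case a).
\end{prop}

\begin{proof}
In case a) we count sections, as in \cite{BD}. By \eqref{RR}, $h^0(2L)\ge\chi+29-2g>15$, so $S$ is not $2$-normal. Case c) follows from Corollary \ref{ci}. In case d), $S$ is a complete intersection or \eqref{link} applies with $T$ a plane.

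In case b), \eqref{RR} gives $h^1(L)=1$. Let $s\in H^0(L)$ define a smooth curve. For $k\ge2$ the restriction of $kL$ to this curve is nonspecial, so multiplication by $s$ maps $H^1((k-1)L)$ onto $H^1(kL)$. Suppose $H^1(2L)\ne0$. Then $s\colon H^1(L)\to H^1(2L)$ is a map of one-dimensional spaces, linear in $s$. It is therefore zero for all the hyperplanes through some point of $\PP^4$. By Bertini's theorem one of these cuts a smooth curve on $S$, a contradiction. Hence $H^1(kL)=0$ for $k\ge2$, and \eqref{RR} gives
\[
h^0(2L)=15,\qquad h^0(3L)=35,\qquad h^0(4L)=64 .
\]
The spaces of forms of degree $2,3,4$ on $\PP^4$ have dimensions $15,35,70$.

If $S$ lies on no cubic, it is thus $2$-normal and $3$-normal, and \eqref{reg} holds with $k=3$. Suppose that $S$ lies on a cubic. This cubic is irreducible, because a smooth curve of degree $9$ on an irreducible quadric surface has genus $0$, $6$, $10$ or $12$. Since $h^0(\cI_S(4))\ge6$, some quartic through $S$ is not a multiple of the cubic, and Corollary \ref{ci} applies. Either way $S$ is projectively normal.
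\end{proof}

\section{Surfaces in $\PP^N$, $N\ge5$}

\begin{lemma}\label{cases}
Let $N\ge5$ and suppose that $S$ is not a scroll. Then either $S$ is projectively normal, or $N=5$ and one of the following holds:
\begin{itemize}
\item[a)] $g=4$, $S$ is a $\PP^1$-bundle with $e=-1$ over an elliptic curve, and $L\equiv3C_0$;
\item[b)] $g=4$, and $S$ is a conic bundle with three singular fibres over an elliptic curve;
\item[c)] $g\ge5$, and $C$ is not $2$-normal.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that $S$ is not projectively normal. If $C$ is linearly normal, Lemma \ref{section} shows that $N=5$ and that $C$ is not $2$-normal. Then $5=h^0(L_C)\ge10-g$, and we are in case c).

Otherwise $q>0$ and $h^0(L_C)\ge N+1\ge6$. By Clifford's theorem $L_C$ is nonspecial, so $g\le9-N\le4$. Thus $K\cdot L<0$, and $S$ is ruled by Enriques' criterion. In \eqref{ruled} we have $a\ge2$, and the three terms on the right are nonnegative. This forces $g=4$, $q=1$, and $(a,n)=(3,0)$ or $(2,3)$. In particular $N=5$. If $a=3$, then $L^2=9$ gives $L\cdot C_0=\frac32(1-e)$. This is a positive integer, so $e=-1$ and $L\equiv3C_0$.
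\end{proof}

\subsection{Sectional genus $g=4$}
In cases a) and b) we have $\chi=h^2(\cO_S)=0$ and $h^0(L)=6$, so $h^1(L)=0$ by \eqref{RR}. Since $2L_C$ is nonspecial, it follows that $h^1(2L)=0$ and $h^0(2L)=21=h^0(\cO_{\PP^5}(2))$. Using \eqref{reg} with $k=2$ we obtain, as in \cite{BD},
\[
S\text{ is projectively normal}\iff S\text{ is $2$-normal}\iff S\text{ lies on no quadric}.
\]

The next result is due to Homma \cite{Ho}. The idea of using the symmetric square appears in \cite{BD}, where it is credited to Sommese.

\begin{prop}\label{sym}
In case a), $S$ is projectively normal.
\end{prop}

\begin{proof}
Write $S=B^{(2)}$. For a line bundle $A$ on $B$, the bundle $A\boxtimes A$ descends to a line bundle $A^{(2)}\equiv(\deg A)C_0$ on $S$, whose space of sections is $\Sym^2H^0(A)$. The map $A\mapsto A^{(2)}$ from $\operatorname{Pic}^0B$ to $\operatorname{Pic}^0S$ is an injective homomorphism of elliptic curves, hence onto. So $L=A^{(2)}$ for some $A$ of degree $3$. Put $U=H^0(A)^*$. Then $B$ is a cubic in the projective plane of $U$, and $S$ is the set of products $xy\in\Sym^2U$ with $x,y\in B$, taken up to scalars.

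Let $Q$ be a quadratic form vanishing on $S$. Then $Q(xy)$ is quadratic in each of $x$ and $y$, and vanishes on $B\times B$. Since $B$ lies on no conic, $Q(xy)=0$ for all $x,y\in U$. These products fill the irreducible cubic hypersurface of symmetric tensors of rank at most $2$, so $Q=0$.
\end{proof}

\begin{prop}\label{conic}
In case b), $S=Bl_3X$ for a $\PP^1$-bundle $X$ with $e=0$, and $L\equiv2C_0+3f-\sum E_i$. The surface fails to be projectively normal if and only if $K+L\sim F_1+F_2+F_3$.
\end{prop}

\begin{proof}
Let $\pi\colon S\to B$ be the ruling, and write $F_1+F_2+F_3=\pi^*\Delta$. The bundle $K+L$ has degree $0$ on every component of every fibre, and $L\cdot(K+L)=6$. So $K+L=\pi^*A$ with $\deg A=3$. A section $\Sigma\subset S$ of $\pi$ is an elliptic curve, so it has degree at least $3$, and adjunction gives
\begin{equation}\label{sections}
\Sigma^2=L\cdot\Sigma-3\ge0 .
\end{equation}

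\emph{Two minimal models.} Contracting one line in each $F_i$ gives a $\PP^1$-bundle, which has $e\in\{0,-1\}$ by \eqref{sections}. Changing the chosen line in one fibre changes the parity of $e$. So we can write $F_i=E_i+E_i'$ in such a way that contracting the $E_i$ gives a bundle $X$ with $e=0$, and contracting the $E_i'$ gives a bundle $X'$ with $e=-1$. The class of $L\equiv3f-K$ is then as stated.

Write $X=\PP(\cE)$, with $0\to\cO_B\to\cE\to\eta\to0$ and $\deg\eta=0$. Let $Y$ be the section given by the quotient $\eta$, so that $\cO_X(Y)$ is the tautological bundle. By \eqref{sections}, no section of $X$ of self-intersection $0$ passes through a blown-up point. In particular $\cE\not\cong\cO_B^2$. So either $\eta$ is nontrivial and the sequence splits, or $\eta$ is trivial and it does not. In both cases $h^1(\cE)=1$ and there is a surjection $\cE\to\cO_B$. Let $Y'$ be the section that it defines; in the nonsplit case $Y'=Y$. Then $Y'\sim Y-\pi^*\eta$ and $Y+Y'\sim-K_X$. We regard $Y$ and $Y'$ as curves on $S$. They are plane cubics by \eqref{sections}, and
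\begin{equation}\label{YY}
h^1(S,Y)=1,\qquad \cO_{Y'}(Y)\cong\cO_{Y'},\qquad L-Y-Y'\sim\pi^*A-\textstyle\sum E_i .
\end{equation}

Put $R=L-Y$. Then $R\cdot E_i'=0$, $R\cdot f=1$ and $R^2=3$. So $R$ is the pull-back of the tautological bundle of $X'=\PP(\cF)$, where $\cF$ is stable of rank $2$ and degree $3$. Such a bundle on an elliptic curve is globally generated and has $h^0=3$. Thus $W=H^0(S,R)$ has dimension $3$ and no base points.

\emph{The Koszul complex.} Quadrics cut out a complete system on the plane cubic $Y$, and those that contain $Y$ contain its plane. The linear forms vanishing on this plane are identified with $W$. Hence $H^1(\cI_S(2))$ is the cokernel of the multiplication map
\[
\mu\colon W\otimes H^0(L)\longrightarrow H^0(L+R)=H^0(2L-Y).
\]
Since $L-R=Y$, the Koszul complex of $W$ gives an exact sequence
\[
0\to\cO_S(Y-R)\to W^*\otimes\cO_S(Y)\to W\otimes\cO_S(L)\to\cO_S(L+R)\to0 .
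\]
By Serre duality, $H^2(S,D)=0$ for every divisor $D$ with $D\cdot f\ge-1$. In particular $H^2(Y-R)=0$. Since also $H^1(L)=0$, we get
\[
\coker\mu\cong\coker\big(H^1(S,Y-R)\to W^*\otimes H^1(S,Y)\big).
\]
Restriction to $Y'$ is surjective on both of these $H^1$, because $H^2(Y-R-Y')=H^2(Y-Y')=0$. By \eqref{YY} it is bijective on the second. Therefore
\[
\coker\mu\cong\coker\big(H^1(\cO_{Y'}(-R))\to W^*\otimes H^1(\cO_{Y'})\big).
\]
On the elliptic curve $Y'$, this map is Serre dual to the restriction $W\to H^0(\cO_{Y'}(R))$, whose kernel is $H^0(S,R-Y')$. By \eqref{YY} we conclude that
\[
h^1(\cI_S(2))=h^0\big(S,\pi^*A-\textstyle\sum E_i\big)=h^0(B,A-\Delta).
\]
As $A-\Delta$ has degree $0$, this is nonzero exactly when $A\sim\Delta$.
\end{proof}

\subsection{Sectional genus $g\ge5$}

\begin{prop}\label{high}
Let $N=5$ and $g\ge5$, and suppose that $S$ is not a scroll. Then $S$ fails to be projectively normal if and only if it belongs to row 2.
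\end{prop}

\begin{proof}
Suppose that $S$ is not projectively normal. By Lemma \ref{cases}, $C$ is not $2$-normal. Castelnuovo's bound gives $g\le7$, so $h^0(2L_C)=19-g\le14$ and $h^0(3L_C)=28-g\le23$. Since $S$ is linearly normal, every quadric through $C$ extends uniquely to a quadric through $S$. Also $h^0(3L)\le h^0(L)+h^0(2L_C)+h^0(3L_C)\le43$. Hence
\[
h^0(\cI_S(2))\ge15-13=2,\qquad h^0(\cI_S(3))\ge56-43=13 .
\]
Take two independent quadrics through $S$. They are irreducible, so they meet in a threefold of degree $4$, which lies on exactly $12$ independent cubics. If this threefold were integral, a thirteenth cubic would put $S$ on a complete intersection of type $(2,2,3)$, contrary to Corollary \ref{ci}. So $S$ lies on an integral threefold $V$ of degree at most $3$.

Being nondegenerate, $V$ is a rational normal cubic scroll, possibly a cone \cite{EH}. That is, $V$ is the image of $P=\PP(\cG)$ under the tautological system $|H|$, where $\cG$ is a sum of three line bundles on $\PP^1$ with nonnegative degrees adding up to $3$. The map $P\to V$ is an isomorphism away from the vertex, which has dimension at most $1$. For $k\ge0$ the map $H^0(\cO_{\PP^5}(k))\to H^0(P,kH)$ is onto, and $H^1(P,kH)=0$.

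Let $\tilde S\sim aH+bF$ be the strict transform of $S$, where $F$ is a fibre of $P$. Then $a\ge0$ and $3a+b=9$. Since $\tilde S\to S$ is birational and $S$ is smooth, $H^0(\tilde S,kH)=H^0(S,kL)$. So for $k\ge0$,
\begin{equation}\label{scroll}
H^1(\cI_S(k))\cong H^1(P,kH-\tilde S)=
\begin{cases}0&\text{if }k<a,\\ H^1\big(\PP^1,(\Sym^{k-a}\cG)(-b)\big)&\text{if }k\ge a.\end{cases}
\end{equation}
One of these groups is nonzero, so $b\ge2$. Then the group for $k=a$ is nonzero, and $a\ge2$ because $S$ is connected and linearly normal. Thus $(a,b)=(2,3)$.

The fibres of $\tilde S\to\PP^1$ therefore give a pencil of plane conics $f$ on $S$, with no fixed component. The Hodge index theorem gives $9f^2\le4$, so $f^2=0$ and $S$ is a conic bundle over $\PP^1$. Then $C$ is hyperelliptic, so the very ample bundle $L_C$ is nonspecial. Hence $10-g=h^0(L_C)\ge5$ and $g=5$. Now \eqref{ruled} gives $n=15$, and $L^2=9$ gives $L\sim2C_0+(6+e)f-\sum E_i$. Finally $6-e=L\cdot C_0>0$. This is row 2.

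Conversely, let $\pi\colon S\to\PP^1$ be as in row 2. The bundle $\cG=\pi_*L$ has rank $3$ and $h^0(\cG)=6$. Its sections generate it generically, since a conic spans a plane. So its summands have nonnegative degrees adding up to $3$. The map $\Sym^2H^0(L)\to H^0(2L)$ factors through $H^0(\Sym^2\cG)$, which has dimension $18$. But $h^0(2L)\ge20$ by \eqref{RR}, so $S$ is not $2$-normal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Surfaces in $\PP^3$ are projectively normal, and Proposition \ref{P4} settles $N=4$. For $N\ge5$, combine Lemma \ref{cases} with Propositions \ref{sym}, \ref{conic} and \ref{high}, noting that the surfaces of row 1 fall under case b) of that lemma.
\end{proof}

\section{Examples}

This section is not needed for the proof of Theorem \ref{main}. It shows that the condition added to row 1 can hold and can fail. Surfaces for which it holds are known as line congruences of bidegree $(3,6)$; see \cite{Gr} and \cite[4.4]{BD}.

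\begin{prop}\label{examples}
Among the surfaces $Bl_3X\subset\PP^5$, with $X$ an elliptic $\PP^1$-bundle, $e=0$ and $L\equiv2C_0+3f-\sum E_i$, some are projectively normal and some are not.
\end{prop}

\begin{proof}
On an elliptic curve $B$ take general line bundles $A_1,A_2,A_3$ of degree $2$ and any line bundle $D$ of degree $3$. Let $\cG=\bigoplus A_i$ and $\pi\colon P=\PP(\cG)\to B$, with tautological class $H$. Let $\sigma_i\subset P$ be the section given by $\cG\to A_i$.

The members of $|2H-\pi^*D|$ have equations $\sum_{i\le j}c_{ij}u_{ij}x_ix_j=0$. Here the $x_i$ are fibre coordinates, $c_{ij}\in\mathbb C$, and $u_{ij}$ spans the sections of the degree one bundle $A_i+A_j-D$. The six $u_{ij}$ have distinct zeros, so the base locus consists of one point on each $\sigma_i$. A general member $S$ meets $\sigma_i$ only at that point, and transversally. By Bertini's theorem $S$ is a smooth conic bundle.

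We claim that $|H|$ embeds every subscheme $\xi\subset P$ of length $2$ that lies on no $\sigma_i$. This is clear if $\xi$ lies in a fibre. Otherwise $\xi$ maps isomorphically to a divisor $\delta\subset B$, and we may assume that $\delta$ belongs to neither $|A_2|$ nor $|A_3|$. Then the image of $H^0(\cG)\to H^0(\cO_\xi(H))$ contains the image of $(A_2\oplus A_3)|_\delta$. The latter is a submodule, and it is nonzero because $\xi\not\subset\sigma_1$. The image of $H^0(\cG)$ also contains a generator of $\cO_\xi(H)$, since $|H|$ has no base points. So it has dimension $2$, as claimed.

Thus $L=H|_S$ is very ample, with $L^2=12-3=9$ and $h^0(L)=h^0(\cG)=6$. Adjunction gives $K+L=\pi^*A$ with $A=\det\cG-D$, so $g=4$. The singular fibres lie over the discriminant $\Delta\sim2\det\cG-3D$, which has degree $3$. By Proposition \ref{conic}, $(S,L)$ has the stated form, and it is projectively normal if and only if $2D\not\sim\det\cG$. Both cases occur as $D$ varies.
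\end{proof}

\begin{rem}
For these examples the criterion can be checked independently. The map $\Sym^2H^0(\cG)\to H^0(\Sym^2\cG)$ is injective, with cokernel $\bigoplus H^0(2A_i)/\Sym^2H^0(A_i)$. So a quadric through $S$ amounts to a nonzero $s\in H^0(D)$ with $su_{ii}\in\Sym^2H^0(A_i)$ for each $i$. This says that $s$ vanishes at the three distinct points $r_i\sim D-A_i$. Such an $s$ exists exactly when $r_1+r_2+r_3\sim D$, that is, when $2D\sim\det\cG$.
\end{rem}

\begin{rem}
In genus $6$ projective normality cannot always be read off from $C$. A smooth divisor of bidegree $(1,4)$ in $\PP^1\times\PP^2\subset\PP^5$ has degree $9$ and $g=6$. It is projectively normal by \eqref{scroll}, with $(a,b)=(4,-3)$. Its hyperplane section is linearly normal and lies on three quadrics, while $h^0(2L_C)=13$. So $C$ is not $2$-normal, and it is an exception to \cite[Lemma 4.15]{BD}.
\end{rem}

\end{document}
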